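\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\al{\widetilde{\alpha}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A sharp comparison between $\lct(f,J_f^2)$ and the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ define a singular hypersurface $H$ in a smooth complex variety, with Jacobian ideal $J_f$ and minimal exponent $\al_f$. Cluckers and Musta\c{t}\u{a} proved that $\lct(f,J_f^2)\leq\al_f$, and that $\lct(f,J_f^2)>1$ exactly when $H$ has rational singularities. We prove that in the latter case $\lct(f,J_f^2)>(1+\al_f)/2$. There is no further constraint: every pair of rational numbers allowed by these inequalities occurs. The proof also gives an adjunction formula: if an ideal contains $f$, does not vanish along a component of $H$, and has log canonical threshold $c\leq\al_f$, then its restriction to $H$ has log canonical threshold $c-1$.
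\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth, irreducible, complex algebraic variety and $f\in\cO_X(X)$ is nonzero and noninvertible. We write $H$ for the hypersurface defined by $f$, and $J_f$ for the ideal locally generated by $f$ and its partial derivatives. Two invariants refine the log canonical threshold $\lct(f)$ so as to detect rational singularities. One is Saito's \emph{minimal exponent} $\al_f$, which comes from the Bernstein--Sato polynomial \cite{Saito}. The other is the log canonical threshold $\lct(f,J_f^2)$ of the ideal $(f)+J_f^2$, which can be read off the numerical data of a log resolution. The second was introduced by Cluckers and Musta\c{t}\u{a}, who proved the following in \cite[Theorems~1.1 and 1.2]{CM} (see also the expanded version \cite{CKM}, with Koll\'ar). One always has
\begin{equation}\label{eq_CM}
\lct(f,J_f^2)\leq\al_f.
\end{equation}
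Both sides equal $\lct(f)$ if $H$ does not have rational singularities, and $\lct(f,J_f^2)>1$ if it does.

These results leave open whether $\lct(f,J_f^2)$ can stay close to $1$ while $\al_f$ is large. We show that it cannot, and we find the optimal bound. If $H$ has rational singularities and $\fra$ is an ideal of $\cO_X$ that does not vanish along any component of $H$, we write $\lct(H,\fra)$ for the log canonical threshold of $\fra\cdot\cO_H$ on $H$.

\begin{thm}\label{thmA}
If $H$ is singular and has rational singularities, then
$$\lct(f,J_f^2)=1+\frac{1}{2}\lct(H,J_f)>\frac{1+\al_f}{2}.$$
\end{thm}

Together with (\ref{eq_CM}), this says that $\lct(f,J_f^2)-1$ determines $\al_f-1$ within a factor of $2$, in every dimension. The next result shows that nothing more can be said about the two numbers.

\begin{thm}\label{thmB}
Let $a$ and $\ell$ be positive rational numbers. There are $X$ and $f$ with $\al_f=a$ and $\lct(f,J_f^2)=\ell$ if and only if
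$$\ell=a\leq 1\quad\text{or}\quad \frac{1+a}{2}<\ell\leq a.$$
\end{thm}

The equality in Theorem~\ref{thmA} is a case of an adjunction formula for arbitrary ideals. When $H$ is smooth and $f\in\fra$, restricting $\fra$ to $H$ lowers its threshold by exactly $1$. It turns out that a singular $H$ behaves in the same way for all thresholds up to $\al_f$.

\begin{thm}\label{thmC}
Suppose that $H$ has rational singularities. Let $\fra$ be a proper coherent ideal of $\cO_X$ that contains $f$ and does not vanish along any component of $H$, and put $c=\lct(\fra)$.
\begin{enumerate}
\item[i)] If $c\leq\al_f$, then $\lct(H,\fra)=c-1$.
\item[ii)] If $c>\al_f$, then $c\cdot(1-1/\al_f)\leq\lct(H,\fra)\leq c-1$.
\end{enumerate}
\end{thm}

All of these results rest on an upper bound for the minimal exponent in terms of divisorial valuations. We denote by $A_X(v)$ the log discrepancy of such a valuation $v$.

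\begin{thm}\label{thmD}
Let $\fra$ be a nonzero coherent ideal of $\cO_X$ and $v$ a divisorial valuation on $X$ with
$$0<v(\fra)<v(f).$$
Suppose that there are two distinct points $(p,q)\in\R_{\geq 0}^2$ for which the pair $(X,f^p\fra^q)$ is log canonical and $A_X(v)=p\cdot v(f)+q\cdot v(\fra)$. Then
$$\al_f\leq \frac{A_X(v)}{v(f)}.$$
\end{thm}

If $\al_f\leq 1$, the conclusion holds for every $v$ with $v(f)>0$. If $\al_f>1$, it already fails for the components of $H$, and the point of the theorem is to single out valuations for which it remains true. The closest earlier results that we know are the bound by the multiplicity in \cite[Theorem~E(3)]{MP}, its version for monomial valuations in \cite[Proposition~2.1]{CDM}, and a recent bound of Musta\c{t}\u{a} \cite{Mus26}. The last of these says that the minimal exponent at a point $P$ is at most $\lct_P(\fra)$ when $f\in\frm_P\fra$ and $\fra\subseteq\frm_P$.

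Applying Theorem~\ref{thmC} to the ideal of a subvariety gives a sharp bound for log discrepancies on $H$.

\begin{cor}\label{corE}
Suppose that $H$ has rational singularities. Let $F$ be a prime divisor over $H$ whose center lies in the singular locus of $H$ and has codimension $k$ in $X$. Then its log discrepancy satisfies
$$A_H(\ord_F)\geq k\cdot\left(1-\frac{1}{\al_f}\right).$$
\end{cor}

Our proof of Theorem~\ref{thmD} is analytic. The hypothesis forces a line of poles for the two-variable Archimedean zeta function of $f$ and $\fra$. This is the usual argument identifying the log canonical threshold with a pole \cite[Theorem~10.6]{Kollar}; see \cite{BVV} for related results in several variables. We follow this line to a place where the exponent of $\fra$ is small. There it produces a pole for the zeta function of
$$f+w^M(y_1h_1+\ldots+y_rh_r),\quad\text{where}\quad\fra=(h_1,\ldots,h_r),$$
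and the minimal exponent of this function is controlled by the restriction theorem of Musta\c{t}\u{a} and Popa \cite{MP}. Encoding an ideal by $\sum_i y_ih_i$ is an idea from \cite{Mus22}, and it is combined with the restriction theorem in \cite{Mus26}. For the precise relation between $\al_f$ and the poles of the zeta function of $f$, see \cite{DLY}; we need only the elementary direction.

Section~\ref{sec_zeta} contains the proof of Theorem~\ref{thmD}. In Section~\ref{sec_adj} we deduce Theorems~\ref{thmC} and \ref{thmA} and Corollary~\ref{corE}. Section~\ref{sec_eg} treats two families of examples, the second of which gives Theorem~\ref{thmB}. It ends with a question in fixed dimension that we have not been able to settle.

\section{An upper bound for $\al_f$ via zeta functions}\label{sec_zeta}

We first fix notation. Let $\fra$ be a nonzero coherent ideal and $\pi\colon Y\to X$ a log resolution of $f\cdot\fra$. We denote by $E_i$ the prime divisors on $Y$ that are exceptional or lie in the zero-locus of $f\cdot\fra\cdot\cO_Y$, and put
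\begin{equation}\label{eq_data}
A_i=A_X(\ord_{E_i})=1+\ord_{E_i}(K_{Y/X}),\quad N_i=\ord_{E_i}(f),\quad L_i=\ord_{E_i}(\fra).
\end{equation}
For $p,q\geq 0$, the pair $(X,f^p\fra^q)$ is log canonical if $A_X(v)\geq p\cdot v(f)+q\cdot v(\fra)$ for all divisorial valuations $v$. It is enough to check that $A_i\geq pN_i+qL_i$ for all $i$.

Let $b_f(s)$ be the Bernstein--Sato polynomial of $f$. Its roots are negative rational numbers, and $-\al_f$ is the largest root of $b_f(s)/(s+1)$; if there is no root, then $\al_f=\infty$. We use the following facts.
\begin{enumerate}
\item[(a)] We have $\lct(f)=\min\{\al_f,1\}$, and $H$ has rational singularities if and only if $\al_f>1$; see \cite[Theorem~10.6]{Kollar} and \cite[Theorem~0.4]{Saito}.
\item[(b)] For $P\in H$, the minimal exponent of $f$ takes the same value $\al_{f,P}$ on all small enough Zariski neighborhoods of $P$, and $\al_f=\min_{P\in H}\al_{f,P}$.
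\item[(c)] If $X'\subseteq X$ is a smooth subvariety not contained in $H$, and $P\in X'\cap H$, then $\al_{f,P}\geq\al_{f\vert_{X'},P}$; see \cite[Theorem~E(1)]{MP}.
\end{enumerate}

Integrals over $\C^r$ are taken with respect to Lebesgue measure, and $|\cdot|$ is the Euclidean norm. The next two lemmas are classical (see \cite[Chapter~5]{Igusa}); we recall the arguments.

\begin{lem}\label{lem_monomial}
Let $\Omega$ be a connected open subset of some $\C^m$, and let $\Phi(t,y)$ be a smooth function on $\Omega\times\C^n$ that is holomorphic in $t$ and vanishes for $y$ outside a fixed compact set. Let $\lambda_1,\ldots,\lambda_n$ be affine functions of $t$ whose real parts are all positive at some point of $\Omega$. Then
$$\int_{\C^n}\prod_{i=1}^n|y_i|^{2\lambda_i(t)-2}\,\Phi(t,y)\,dy,$$
which converges where all $\re\lambda_i>0$, extends meromorphically to $\Omega$. Its poles lie in the union of the sets $\{\lambda_i=-k\}$, for $k\in\Z_{\geq 0}$.
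\end{lem}

\begin{proof}
Integrate by parts repeatedly, using $\partial_z\partial_{\overline{z}}|z|^{2\lambda}=\lambda^2|z|^{2\lambda-2}$.
\end{proof}

\begin{lem}\label{lem_poles}
Let $G$ be a nonzero, noninvertible regular function on a smooth variety $W$, and $\Phi$ a compactly supported smooth form of top degree on $W$. If $s_0\not\in\Z$ is a pole of the meromorphic continuation of $\int_W|G|^{2s}\Phi$, then $\re s_0\leq-\al_G$.
\end{lem}

\begin{proof}
By a partition of unity and (b), we may assume that $W$ is affine. Combining the Bernstein--Sato equation with its conjugate gives $b_G(s)^2|G|^{2s}=Q(s)|G|^{2s+2}$, for a differential operator $Q(s)$ that is polynomial in $s$. Integrating by parts and iterating shows that $b_G(s_0+k)=0$ for some integer $k\geq 0$. Since $s_0+k\neq -1$, we have $s_0+k\leq-\al_G$.
\end{proof}

The following computation converts a small perturbation of $f$ into a small negative power of an ideal. For $0<\beta<1$, we put
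$$B_{\beta}(s)=\pi\cdot\frac{\Gamma(\beta)\,\Gamma(s+1)\,\Gamma(-s-\beta)}{\Gamma(1-\beta)\,\Gamma(-s)\,\Gamma(s+1+\beta)}\quad\text{and}\quad\Omega_{\beta}=\{s\in\C\smallsetminus\Z\mid \re s<-\beta\}.$$
The set $\Omega_\beta$ is connected, and $B_{\beta}(s)$ is finite and nonzero whenever neither $s$ nor $s+\beta$ is an integer.

\begin{lem}\label{lem_kernel}
Let $M\geq 2$ be an integer and $\beta=1/M$. Let $\rho$ and $\chi$ be smooth, nonnegative, compactly supported, radial functions on $\C^r$ and $\C$, respectively, with $\rho\neq 0$ and with $\chi=1$ near $0$. There are a constant $C>0$ and a smooth function $R(s,\zeta)$ on $\Omega_{\beta}\times\C$, holomorphic in $s$ and radial in $\zeta$, such that
$$\int_{\C^r\times\C}\Big|a+w^M\sum_{i=1}^ry_ib_i\Big|^{2s}\rho(y)\chi(w^M)\,dy\,dw
=C\,B_{\beta}(s)\,|a|^{2s+2\beta}|b|^{-2\beta}-|b|^{2s}R\big(s,a/|b|\big)$$
for all nonzero $a\in\C$ and $b\in\C^r$, and all $s$ with $-1<\re s<-\beta$.
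\end{lem}

\begin{proof}
The changes of variables below are justified by Tonelli's theorem for real $s$, and then by absolute convergence for complex $s$.

Let $\rho_1(\eta)=\int_{\C^{r-1}}\rho(\eta,y')\,dy'$. This is a nonzero, smooth, nonnegative, compactly supported, radial function on $\C$. We make a unitary change of the variables $y$, then put $z=w^M$, and finally $u=z\eta$. The integral in the statement becomes
\begin{equation}\label{eq_ker1}
\beta\int_{\C^2}\big|a+|b|z\eta\big|^{2s}\rho_1(\eta)\chi(z)|z|^{2\beta-2}\,d\eta\,dz=|b|^{2s}\int_{\C}|\zeta+u|^{2s}\mu(u)\,du,
\end{equation}
where $\zeta=a/|b|$ and, for $u\neq 0$,
$$\mu(u)=\beta\int_{\C}|z|^{2\beta-4}\chi(z)\rho_1(u/z)\,dz.$$
Writing $\chi=1-(1-\chi)$ gives $\mu(u)=C|u|^{2\beta-2}-g(u)$, where
$$C=\beta\int_{\C}|\eta|^{-2\beta}\rho_1(\eta)\,d\eta>0\quad\text{and}\quad g(u)=\beta\int_{\C}|z|^{2\beta-4}\big(1-\chi(z)\big)\rho_1(u/z)\,dz.$$
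Since $1-\chi$ vanishes near $0$ and $|z|^{2\beta-4}$ is integrable at infinity, $g$ is a smooth radial function on all of $\C$. Since $\mu$ has bounded support, we have $g(u)=C|u|^{2\beta-2}$ for $|u|\gg 0$.

For $-1<\re s<-\beta$, the composition formula for Riesz potentials in the plane \cite[Chapter~V, \S1]{Stein} gives
$$\int_{\C}|\zeta+u|^{2s}|u|^{2\beta-2}\,du=B_{\beta}(s)|\zeta|^{2s+2\beta}.$$
By (\ref{eq_ker1}), the asserted formula thus holds with $R(s,\zeta)=\int_{\C}|u|^{2s}g(u-\zeta)\,du$.

It remains to extend $R$ to $\Omega_{\beta}\times\C$. The derivatives of $g$ of order $j$ are $O(|u|^{2\beta-2-j})$ at infinity. Hence for $-1<\re s<-\beta$ we may integrate by parts without boundary terms, and obtain
$$R(s,\zeta)=\frac{1}{(s+1)^2\cdots(s+k)^2}\int_{\C}|u|^{2s+2k}\big((\partial_u\partial_{\overline{u}})^kg\big)(u-\zeta)\,du$$
for every $k\geq 1$. The last integral and all its derivatives converge locally uniformly for $-1-k<\re s<-\beta$ and $\zeta\in\C$. This gives the required extension, which is radial in $\zeta$ because $g$ is radial.
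\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We may assume that $v=\ord_E$ for a prime divisor $E$ over $X$. We put
$$A=A_X(v),\quad N=v(f),\quad L=v(\fra),$$
so that $0<L<N$. Replacing $\fra$ by $\fra+(f)$ does not change $L$ and preserves log canonicity, so we may assume that $f\in\fra$. By (b), we may also replace $X$ by any open subset that meets the center of $v$. We thus assume that $X$ is affine and carries a nowhere vanishing algebraic top form, with associated measure $dx$.

Choose generators $h_1=f,h_2,\ldots,h_r$ of $\fra$ and write $h=(h_1,\ldots,h_r)$, so that $|f|\leq|h|$. Fix a log resolution $\pi\colon Y\to X$ of $f\cdot\fra$ such that $E$ is one of the divisors $E_i$. In the notation (\ref{eq_data}), we have $L_i\leq N_i$ for all $i$. Finally, fix a smooth, nonnegative, compactly supported function $\varphi$ on $X$ that is positive at some point of $\pi(E)$.

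\medskip

\noindent{\bf Step 1. A line of poles.} Consider
$$I(\sigma,\tau)=\int_X|f|^{2\sigma}|h|^{2\tau}\varphi\,dx.$$
We pull back to $Y$ and use a partition of unity. The integral converges when $A_i+N_i\re\sigma+L_i\re\tau>0$ for all $i$. By Lemma~\ref{lem_monomial}, it extends meromorphically to $\C^2$, with poles contained in the locally finite union of the lines
\begin{equation}\label{eq_lines}
A_i+N_i\sigma+L_i\tau=-k,\quad\text{for}\quad N_i>0\ \text{ and }\ k\in\Z_{\geq 0}.
\end{equation}
One of these is the line $\Lambda$ defined by $A+N\sigma+L\tau=0$. We claim that $I$ does have a pole along $\Lambda$.

The conditions on $(p,q)$ in the theorem are convex, so they hold along a segment of positive length. Choose $(p,q)$ on this segment such that the point $(-p,-q)\in\Lambda$ lies on none of the other lines (\ref{eq_lines}). For $0<t<1$, log canonicity gives $A_i-t(pN_i+qL_i)>0$ for all $i$, so $I(-tp,-tq)$ is given by the integral. By Fatou's lemma,
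$$\liminf_{t\to 1^-}I(-tp,-tq)\geq\int_X|f|^{-2p}|h|^{-2q}\varphi\,dx.$$
The right-hand side is infinite. Indeed, take a point of $E$ that lies on no other $E_i$ and at which $\varphi\circ\pi>0$, and let $y_1$ be a local equation of $E$. Since $A=pN+qL$, the pulled-back integrand is comparable to $|y_1|^{-2}$ near this point. Hence $I$ is not holomorphic at $(-p,-q)$, which proves the claim.

Let $m\geq 1$ be the order of the pole along $\Lambda$. The function $(A+N\sigma+L\tau)^m\cdot I$ restricts to a nonzero meromorphic function on $\Lambda$. It is therefore holomorphic and nonvanishing at all points of $\Lambda$ outside a closed discrete subset $\Sigma$.

For $\beta>0$, we put
$$I_{\beta}(s)=I(s+\beta,-\beta)\quad\text{and}\quad s_{\beta}=-\frac{A+(N-L)\beta}{N}.$$
The function $I_{\beta}$ is meromorphic on $\C$, since no line in (\ref{eq_lines}) is of the form $\tau=-\beta$. The points $(s_{\beta}+\beta,-\beta)$ lie on $\Lambda$, are pairwise distinct, and converge as $\beta\to 0$. They thus avoid $\Sigma$ for small $\beta$, and we conclude that
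\begin{equation}\label{eq_pole}
I_{\beta}\ \text{has a pole at}\ s_{\beta}\quad\text{for all small enough}\ \beta>0.
\end{equation}

\medskip

\noindent{\bf Step 2. A perturbation of $f$.} Consider the closed discrete subset
$$D=\Z\cup\big\{-(A_i+k)/L_i\mid L_i>0,\ k\in\Z_{\geq 0}\big\}$$
of $\C$. As $\beta\to 0$, both $s_{\beta}$ and $s_{\beta}+\beta=-(A-L\beta)/N$ tend to $-A/N$. Neither is equal to $-A/N$, because $L<N$ and $L>0$, respectively. Hence if $M$ is a large enough integer and $\beta=1/M$, then (\ref{eq_pole}) applies and
\begin{equation}\label{eq_choice}
\beta<\lct(f),\quad s_{\beta}<-\beta,\quad s_{\beta}\not\in D,\quad s_{\beta}+\beta\not\in\Z.
\end{equation}
Fix such an $M$ and consider the function
$$G=f+w^M\sum_{i=1}^ry_ih_i\quad\text{on}\quad X\times\A^r\times\A^1.$$
Its restriction to the smooth hypersurface $w=0$ is the pull-back of $f$ to $X\times\A^r$, which has the same Bernstein--Sato polynomial as $f$. By (c), we have $\al_{G,Q}\geq\al_f$ at every zero $Q$ of $G$ on this hypersurface. By (b), there is then an open subset $W$ containing $\{w=0\}$ such that
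\begin{equation}\label{eq_W}
\al_{G\vert_W}\geq\al_f.
\end{equation}
Choose $\rho$ and $\chi$ as in Lemma~\ref{lem_kernel}. By compactness, we may take the support of $\chi$ so small that $\varphi(x)\rho(y)\chi(w^M)$ is supported in $W$. Let $Z(s)$ be the meromorphic continuation of
$$\int |G|^{2s}\varphi(x)\rho(y)\chi(w^M)\,dx\,dy\,dw.$$

\medskip

\noindent{\bf Step 3. Comparing the poles.} Suppose that $-\lct(f)<\re s<-\beta$. This strip is nonempty by (\ref{eq_choice}), and Lemma~\ref{lem_kernel} applies on it since $\lct(f)\leq 1$. We use the lemma with $a=f(x)$ and $b=h(x)$, for $x\not\in H$. Since $|f|\leq|h|$, both terms on the right-hand side of its formula are bounded by a constant multiple of $|f|^{2\re s}$, which is locally integrable. So the integral defining $Z(s)$ converges absolutely, and
\begin{equation}\label{eq_main}
Z(s)=C\,B_{\beta}(s)\,I_{\beta}(s)-T(s),\quad\text{where}\quad T(s)=\int_X|h|^{2s}R\big(s,f/|h|\big)\varphi\,dx.
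\end{equation}

Locally on $Y$ we can write $h\circ\pi=g\cdot\widetilde{h}$, where $g$ is an equation of $\sum_iL_iE_i$ and $\widetilde{h}=(\widetilde{h}_1,\ldots,\widetilde{h}_r)$ is holomorphic and nowhere zero. Since $R$ is radial in its second argument, the pull-back of $R(s,f/|h|)$ equals $R\big(s,\widetilde{h}_1/|\widetilde{h}|\big)$, which is smooth. By Lemma~\ref{lem_monomial}, $T$ extends meromorphically to $\Omega_{\beta}$, with all poles in $D$. As $\Omega_{\beta}$ is connected, the identity (\ref{eq_main}) holds on all of $\Omega_{\beta}$.

By (\ref{eq_choice}), the point $s_{\beta}$ lies in $\Omega_{\beta}$, the function $T$ is holomorphic there, and $B_{\beta}(s_{\beta})$ is finite and nonzero. It follows from (\ref{eq_pole}) and (\ref{eq_main}) that $Z$ has a pole at $s_{\beta}$. Since $s_\beta\not\in\Z$, Lemma~\ref{lem_poles} and (\ref{eq_W}) give
$$\al_f\leq -s_{\beta}=\frac{A}{N}+\frac{N-L}{NM}.$$
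Letting $M$ go to infinity, we obtain $\al_f\leq A/N$.
\end{proof}

\section{Adjunction and the lower bound for $\lct(f,J_f^2)$}\label{sec_adj}

In this section $H$ has rational singularities. In particular, $H$ is normal and the pair $(X,H)$ is log canonical. Let $\fra$ be as in Theorem~\ref{thmC}, and fix a log resolution of $f\cdot\fra$, with the notation (\ref{eq_data}). We then have
\begin{equation}\label{eq_LNA}
L_i\leq N_i\leq A_i\quad\text{for all}\quad i.
\end{equation}
By Inversion of Adjunction \cite{EMY}, the pair $\big(H,(\fra\cdot\cO_H)^q\big)$ is log canonical if and only if $(X,f\fra^q)$ is log canonical in a neighborhood of $H$. The zero-locus of $\fra$ lies in $H$, so
\begin{equation}\label{eq_IoA}
\lct(H,\fra)=\max\big\{q\mid (X,f\fra^q)\ \text{is log canonical}\big\}=\min_{L_i>0}\frac{A_i-N_i}{L_i}.
\end{equation}

\begin{lem}\label{lem_edge}
There is an index $j$ that achieves the minimum in (\ref{eq_IoA}) and for which either $N_j=L_j$ or $\al_f\leq A_j/N_j$.
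\end{lem}

\begin{proof}
For $0\leq p\leq 1$, put
$$q(p)=\min_{L_i>0}\frac{A_i-pN_i}{L_i}.$$
By (\ref{eq_LNA}), we have $q(p)\geq 0$ and the pair $(X,f^p\fra^{q(p)})$ is log canonical. As $q(p)$ is the minimum of finitely many affine functions of $p$, a single index $j$ achieves this minimum on some interval $[1-\varepsilon,1]$, with $\varepsilon>0$. Thus $A_j=pN_j+q(p)L_j$ for all $p$ in this interval. If $N_j\neq L_j$, then $0<L_j<N_j$, and Theorem~\ref{thmD} applies to $\ord_{E_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We have $c=\min_{L_i>0}A_i/L_i$. Since $N_i\geq L_i$, formula (\ref{eq_IoA}) gives $\lct(H,\fra)\leq c-1$.

Let $j$ be as in Lemma~\ref{lem_edge}. If $N_j=L_j$, then $\lct(H,\fra)=A_j/L_j-1\geq c-1$. Otherwise we have $N_j\leq A_j/\al_f$, and since $\al_f>1$, we get
\begin{equation}\label{eq_case2}
\lct(H,\fra)=\frac{A_j-N_j}{L_j}\geq\left(1-\frac{1}{\al_f}\right)\frac{A_j}{L_j}\geq\left(1-\frac{1}{\al_f}\right)c.
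\end{equation}
In both cases $\lct(H,\fra)\geq c-\max\{1,c/\al_f\}$, which yields i) and ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Since $H$ is reduced and singular, both $(f)+J_f^2$ and $J_f$ satisfy the hypotheses of Theorem~\ref{thmC}. By (\ref{eq_CM}), part i) of that theorem applies to the first ideal, and gives
$$\lct(f,J_f^2)=1+\lct\big(H,(f)+J_f^2\big)=1+\frac{1}{2}\lct(H,J_f).$$

We now take $\fra=J_f$, and let $j$ be as in Lemma~\ref{lem_edge}. We claim that $L_j<N_j$. Choose coordinates $y_1,\ldots,y_n$ at a general point of $E_j$, with $E_j$ defined by $y_1$, and coordinates $x_1,\ldots,x_n$ near the image of this point in $X$. Since $N_j\geq L_j>0$, the function
$$\frac{\partial (f\circ\pi)}{\partial y_1}=\sum_{i=1}^n\left(\frac{\partial f}{\partial x_i}\circ\pi\right)\cdot\frac{\partial (x_i\circ\pi)}{\partial y_1}$$
has order exactly $N_j-1$ along $E_j$. It lies in $J_f\cdot\cO_Y$, so $L_j\leq N_j-1$, as claimed.

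The lemma therefore gives $A_j\geq\al_fN_j$. Since $\al_f>1$, we obtain
$$\lct(H,J_f)=\frac{A_j-N_j}{L_j}\geq(\al_f-1)\cdot\frac{N_j}{L_j}>\al_f-1,$$
which is the inequality in the theorem.
\end{proof}

\begin{rmk}\label{rmk_J}
For $\fra=J_f$ we have just seen that $N_j\neq L_j$, so (\ref{eq_case2}) holds. Under the hypotheses of Theorem~\ref{thmA}, we thus also have
$$\lct(f,J_f^2)\geq 1+\frac{1}{2}\left(1-\frac{1}{\al_f}\right)\lct(J_f).$$
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{corE}]
Let $V$ be the center of $F$. Shrinking $X$ around the generic point of $V$ does not decrease $\al_f$, so we may assume that $V$ is smooth. Its ideal $\fra$ satisfies the hypotheses of Theorem~\ref{thmC}, with $c=k$.

The exceptional divisor of the blow-up of $X$ along $V$ has log discrepancy $k$, and $f$ vanishes along it to order at least $2$. Hence $\lct(H,\fra)\leq k-2$ by (\ref{eq_IoA}). This rules out case i) of Theorem~\ref{thmC}, and case ii) gives
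$$A_H(\ord_F)\geq\lct(H,\fra)\cdot\ord_F(\fra\cdot\cO_H)\geq\lct(H,\fra)\geq k\cdot\left(1-\frac{1}{\al_f}\right).\qedhere$$
\end{proof}

\section{Two families of examples}\label{sec_eg}

The first family shows that Theorem~\ref{thmC}, Corollary~\ref{corE}, and Remark~\ref{rmk_J} are sharp.

\begin{eg}\label{eg_diag}
Let $f=x_1^d+\ldots+x_n^d$, with $2\leq d<n$, and let $\frm$ be the ideal of the origin in $\A^n$. We have $\al_f=n/d$ and $\lct(J_f)=n/(d-1)$. The blow-up of the origin is a log resolution of $H$, and its exceptional divisors have log discrepancy $n-d=n(1-1/\al_f)$. So equality holds in Corollary~\ref{corE}.

For $1\leq j\leq d$, the ideal $\frm^j$ contains $f$ and has threshold $c=n/j$, while
$$\lct(H,\frm^j)=\frac{n-d}{j}=c\cdot\left(1-\frac{1}{\al_f}\right).$$
For $j<d$, the lower bound in Theorem~\ref{thmC} ii) is thus attained, and $\lct(H,\frm^j)<c-1$. Taking $j=d-1$ and letting $d$ grow with $n/d$ fixed, we see that $\al_f$ cannot be replaced in part i) by any larger function of $\al_f$.

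Finally, Theorem~\ref{thmA} gives
$$\lct(f,J_f^2)=1+\frac{n-d}{2(d-1)},$$
in agreement with \cite[Example~4.2]{CM}. So equality also holds in Remark~\ref{rmk_J}.
\end{eg}

The second family realizes all the values permitted by Theorem~\ref{thmA} and (\ref{eq_CM}).

\begin{eg}\label{eg_all}
Let $a>1$ and $1<\theta\leq 2$ be rational numbers. We construct $f$ such that
\begin{equation}\label{eq_goal}
\al_f=a\quad\text{and}\quad\lct(f,J_f^2)=1+\frac{\theta}{2}(a-1).
\end{equation}
Let $k$ be the largest integer smaller than $a\theta$, and put $\delta=a-k/\theta$. Then $k\geq 1$ and $0<\delta\leq 1/\theta<1$. Choose a positive integer $d$ with $1/d\leq 1-1/\theta$ (hence $d\geq 2$) such that
$$e=d\cdot(2/\theta-1)\quad\text{and}\quad m=d\delta$$
are integers. Let $X$ be the affine space with coordinates $y_i$, $x_{i,j}$, and $z_l$, for $1\leq i\leq k$, $1\leq j\leq e$, and $1\leq l\leq m$. We put $u_i=x_{i,1}\cdots x_{i,e}$ (so $u_i=1$ if $e=0$) and
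$$f=\sum_{i}y_i^2u_i+\sum_{i,j}x_{i,j}^d+\sum_{l}z_l^d.$$
The origin is a singular point of $H$. Let $\frb$ be the ideal generated by the monomials that appear in $f$, and let $\frc=(y_1u_1,\ldots,y_ku_k)\subseteq J_f$.

For $\delta\leq p\leq a$, put $\gamma=\theta(p-\delta)/(2k)$, which lies in $[0,1/2]$. Comparing exponents shows that the product of all the coordinates is, formally,
$$\prod_i(y_i^2u_i)^{\gamma}\cdot\prod_{i,j}(x_{i,j}^d)^{\gamma/d}\cdot\prod_l(z_l^d)^{1/d}\cdot\prod_i(y_iu_i)^{1-2\gamma}.$$
The exponents in the first three products add up to $k\gamma(1+e/d)+\delta=p$. Those in the last product add up to $k(1-2\gamma)=\theta(a-p)$. Since the coordinate hyperplanes form a log canonical pair, every divisorial valuation $w$ on $X$ satisfies
\begin{equation}\label{eq_lc}
A_X(w)\geq p\cdot w(\frb)+\theta(a-p)\cdot w(\frc)\quad\text{for}\quad\delta\leq p\leq a.
\end{equation}

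Any linear combination of the monomials of $f$ with nonzero coefficients becomes $f$ after rescaling the coordinates, and such a rescaling preserves $\frb$ and $\frc$. We may therefore treat $f$ as a general linear combination of the generators of $\frb$. This has two consequences.

First, the minimal exponent of such a combination is at least $\lct(\frb)$, by \cite[Proposition~2.1]{CM}. Taking $p=a$ in (\ref{eq_lc}), we get $\al_f\geq\lct(\frb)\geq a$. In particular, $H$ has rational singularities.

Second, on a log resolution of $\frb\cdot\frc$, Bertini's theorem shows that the divisor of $f$ is the sum of the divisor of $\frb$ and a smooth divisor meeting all strata transversally. It then follows from (\ref{eq_lc}) and from $\frc\subseteq J_f$ that
\begin{equation}\label{eq_lc2}
\big(X,f^pJ_f^{\theta(a-p)}\big)\quad\text{is log canonical for}\quad\delta\leq p\leq 1.
\end{equation}

Now let $v$ be the monomial valuation with $v(y_i)=1-1/\theta$ and $v(x_{i,j})=v(z_l)=1/d$. It is a positive rational multiple of a divisorial valuation. The polynomial $f$ is homogeneous of degree $1$ for these weights, the largest of which is $1-1/\theta$. Hence
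$$v(f)=1,\quad v(J_f)=\frac{1}{\theta},\quad A_X(v)=k\left(1-\frac{1}{\theta}\right)+\frac{ke+m}{d}=a.$$
In particular, $A_X(v)=p\cdot v(f)+\theta(a-p)\cdot v(J_f)$ for every $p$. By (\ref{eq_lc2}) and Theorem~\ref{thmD}, we have $\al_f\leq a$, hence $\al_f=a$. Taking $p=1$ and using (\ref{eq_IoA}), we also get $\lct(H,J_f)=\theta(a-1)$. Theorem~\ref{thmA} now gives (\ref{eq_goal}).
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that $\al_f=a$ and $\lct(f,J_f^2)=\ell$. Since $a$ is finite, $H$ is singular. If $a\leq 1$, then $a=\lct(f)\leq\ell\leq a$ by (\ref{eq_CM}). If $a>1$, then $(1+a)/2<\ell\leq a$ by Theorem~\ref{thmA} and (\ref{eq_CM}).

Conversely, suppose first that $\ell=a\leq 1$. Write $a=n/d$, with $n,d\geq 2$, and take $f=x_1^d+\ldots+x_n^d$. Then $\al_f=a$, and $\lct(f,J_f^2)=a$ by the previous paragraph. Suppose next that $(1+a)/2<\ell\leq a$. Then $a>1$, and we apply Example~\ref{eg_all} with $\theta=2(\ell-1)/(a-1)$.
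\end{proof}

\begin{rmk}
The dimension of $X$ is unrestricted in Theorem~\ref{thmB}, and we do not know the optimal form of Theorem~\ref{thmA} when $n=\dim(X)$ is fixed. Example~\ref{eg_diag} suggests asking whether, under the hypotheses of that theorem,
$$\lct(f,J_f^2)\geq 1+\frac{n(\al_f-1)}{2(n-\al_f)}.$$
By Remark~\ref{rmk_J}, this would follow from the inequality $\lct(J_f)\geq n\al_f/(n-\al_f)$, which we have not been able to prove.
\end{rmk}

\end{document}
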